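\documentclass{llncs}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\lvec}[1]{\overleftarrow{#1}}
\def\add{{\sf add}}
\def\maxsuf{{\sf maxSuf}}
\def\len{{\sf len}}
\def\link{{\sf link}}
\def\go{{\sf to}}
\def\parent{{\sf parent}}
\def\per{{\sf per}}
\def\mx{{\sf top}}
\def\up{{\sf up}}

\begin{document}

\title{Packed Eertrees: Optimal Construction of the Palindromic Tree in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The eertree of Rubinchik and Shur represents all distinct palindromic substrings of a length $n$ string over $\sigma$ letters. It takes $O(n)$ words and is built online in $O(n\log\sigma)$ time. Let $b=\lfloor\log_\sigma n\rfloor$. We store the eertree in $O(n/b)$ words, with constant-time navigation, and build it from a packed string in expected time $O(n/b)$ offline and $O(n\log(2b)/b)$ online. We prove that all three bounds are optimal. The online bound cannot be deamortized: appending a single machine word can require $\Omega(\log n/\log(\sigma\log n))$ time.
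\end{abstract}

\section{Introduction}

A palindrome is a string $S$ that coincides with its reversal $\lvec{S}$. A string of length $n$ has at most $n$ distinct nonempty palindromic substrings \cite{DJP01}, and finding them is a basic problem of stringology.

Manacher \cite{Man75} showed how to locate all maximal palindromes in linear time. Distinct palindromes were counted offline in $O(n)$ time in \cite{GPR10} and online in $O(n\log\sigma)$ time in \cite{KRS13}. Rubinchik and Shur \cite{RS} then arranged them in a graph, the \emph{eertree}, which takes $O(n)$ words and is built in $O(n\log\sigma)$ time online or $O(n)$ time offline. Eertrees have since been extended to sliding windows \cite{MWN22}, double-ended queues \cite{WYZ}, and dynamic tries \cite{Shi26}. All these constructions spend at least constant time on a letter and at least one word on a palindrome.

However, a machine word holds about $b=\lfloor\log_\sigma n\rfloor$ letters, so the input occupies only $O(n/b)$ words. Charalampopoulos, Pissis, and Radoszewski \cite{CPR22} found a longest palindrome of such a \emph{packed} string offline in $O(n/b)$ time, and distinct squares can be counted within the same bound \cite{CMR25}. The maximal palindromes have $O(n)$-bit encodings \cite{Itz24,MIS25}, but these do not tell which palindromes are equal. We know of no earlier sublinear-time algorithm for building the eertree, or even for counting its nodes. In this paper we determine the complexity of this construction in the word RAM, both online and offline.

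In Sect.~\ref{sec:online} we describe an eertree which occupies $O(n/b)$ words, that is, $O(n\log\sigma)$ bits, and follows an edge or a suffix link in constant time. If the string arrives word by word, it is built online in $O(n\log(2b)/b)$ expected time. For a constant alphabet, this is $O(n\log\log n/\log n)$.

In Sect.~\ref{sec:offline} we build the same structure offline in $O(n/b)$ time. In particular, distinct palindromes can be counted deterministically in the time needed to read the input.

One would like to have $O(n/b)$ time online as well, ideally with constant time for every word. In Sect.~\ref{sec:lower} we show that neither is possible, even with randomization and even if only the number of palindromes is required. The total time of our online algorithm is optimal for every $\sigma$, and in any algorithm a single word can cost $\Omega(\log n/\log(\sigma\log n))$ time.

\paragraph*{Definitions and Notation.}

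The input is a string $S=S[1..n]$ over $\{0,\ldots,\sigma{-}1\}$, where $2\le\sigma\le n$ and $n$ is known in advance. We use the word RAM with words of $w=\Theta(\log n)$ bits. All strings are packed, with $\lceil\log\sigma\rceil$ bits per letter. Logarithms are binary by default, and $\lg x=\lceil\log(x{+}2)\rceil$. The minimal period of a string $Z$ is $\per(Z)$. A substring $S[i..j]$ has \emph{center} $(i{+}j)/2$, and a palindrome $v$ has \emph{radius} $\lceil|v|/2\rceil$. Palindromic substrings and suffixes are called \emph{subpalindromes} and \emph{suffix-palindromes}.

The nodes of the eertree are the distinct nonempty subpalindromes and two roots, of lengths $0$ and $-1$. The edge $\go[v][c]$ leads from $v$ to the node $cvc$, if this node exists, and then $v=\parent[cvc]$. For the root of length $-1$, $cvc$ means $c$. The \emph{suffix link} $\link[v]$ leads to the longest proper suffix-palindrome of $v$, possibly empty. Ancestors and paths always refer to edges.

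Hash tables use linear space, $O(1)$ worst-case time per lookup, and $O(1)$ expected amortized time per update \cite{FKS84,DKM94}. They are the only randomized part of our algorithms.

\section{Building a Packed Eertree}\label{sec:online}

\subsection{Interface}

The operation $\add(X)$ appends a nonempty packed string $X$ and returns the number of new palindromes. Every node has a unique and permanent \emph{name} of $O(1)$ words. The \emph{queries} are $\len[v]$, $\link[v]$, $\go[v][c]$, $\parent[v]$, and $\maxsuf(t)$, which is the longest suffix-palindrome of any processed prefix $S[1..t]$. Nodes are passed and returned by their names. This section proves the following result.

\begin{proposition}\label{pro:online}
Any $k$ calls to $\add$ of total length $n$ can be performed in
$$O\big((n/b)\lg b+\min(n,\,k\lg b)\big)$$
expected time and $O(n/b)$ words of space, so that between the calls every query takes $O(1)$ worst-case time.
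\end{proposition}

Thus the time is $O((n/b)\lg b)$ if $k=O(n/b)$, and $O(n)$ in any case.

In Sects.~\ref{sec:online} and~\ref{sec:offline} we round $\sigma$ up to a power of two and put $\tau=\lfloor\frac1{16}\log_\sigma n\rfloor$. If $\tau=0$, then $b=O(1)$ and the algorithms of \cite{RS} suffice, with a hash table for the edges in the online case. So we assume $\tau\ge1$; then $\tau=\Theta(b)$.

Any function of at most $6\tau$ letters and $O(1)$ integers of magnitude $O(\tau)$, computable in $\tau^{O(1)}$ time, can be tabulated in $O(\sqrt n)=O(n/\tau)$ time and space. We use such \emph{tables} freely. For example, they reverse a string of length $\tau$, find the longest common prefix of two such strings, and count the ones in a $\tau$-bit mask.

\subsection{Light and heavy palindromes}

A string is \emph{light} if its minimal period is at most $\tau$, and \emph{heavy} otherwise. The two roots are light. Substrings of a light string are light, and a heavy string is longer than $\tau$. Treating short and highly periodic palindromes separately is an idea used in \cite{CPR22}. The first two lemmas collect standard facts.

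\begin{lemma}\label{lem:basic}
\emph{1)} For a nonempty palindrome $v$, the string $\link[v]$ is a prefix of $v$ and has length $|v|-\per(v)$.\\
\emph{2)} \emph{(\cite{DJP01})} If the first occurrence of a palindrome $v$ ends at $t$, then $v=\maxsuf(t)$.
\end{lemma}

\begin{proof}
A suffix of a palindrome is a palindrome if and only if it is also a prefix. This gives 1) and shows that all suffix-palindromes shorter than $\maxsuf(t)$ occur earlier.\qed
\end{proof}

For a light string $Z$ with $|Z|\ge2\tau$, consider its two-way infinite extension with period $\per(Z)$. An \emph{axis} of $Z$ is an integer or half-integer position about which this extension is symmetric.

\begin{lemma}\label{lem:per}
Let $Z$ be light, $|Z|\ge2\tau$, and $p=\per(Z)$.\\
\emph{1)} Every substring $Y$ of $Z$ with $|Y|\ge2\tau$ has $\per(Y)=p$. Hence the union of two light substrings overlapping in at least $2\tau$ positions is light.\\
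\emph{2)} The center of every subpalindrome of $Z$ of length at least $\tau$ is an axis. The axes, if any, form an arithmetic progression with difference $p/2$.
\end{lemma}

\begin{proof}
1) By the Fine--Wilf theorem, $\per(Y)$ divides $p$. Since $Y$ contains a whole period of $Z$, the number $\per(Y)$ is a period of $Z$.

2) The extension and its reflection about such a center have period $p$ and agree in $p$ consecutive positions, so they are equal. The reflections about $\gamma$ and $\gamma'$ compose to a shift by $2(\gamma'-\gamma)$, which preserves the extension exactly when it is a multiple of $p$.\qed
\end{proof}

A \emph{heavy center} is the center of an occurrence of a heavy palindrome.

\begin{lemma}\label{lem:sparse}
Distinct heavy centers differ by more than $\tau/2$. So $S$ has $O(n/\tau)$ heavy centers.
\end{lemma}

\begin{proof}
Suppose that heavy palindromes $S[i..j]$ and $S[i'..j']$ have centers $\gamma<\gamma'\le\gamma+\tau/2$. Let $t=\min(j,j')$. Since $j-i\ge\tau$, we have $t\ge\gamma'$. The palindrome $u'=S[2\gamma'{-}t..t]$ is a suffix of the palindrome $u=S[2\gamma{-}t..t]$, so $u$ has the period $2(\gamma'-\gamma)\le\tau$. Then $u$ and $u'$ are both light. But one of them is $S[i..j]$ or $S[i'..j']$, a contradiction.\qed
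\end{proof}

A \emph{birth} is an occurrence of a heavy palindrome whose parent is light. Each heavy center has exactly one birth, and it \emph{is born} at the last position of this occurrence. It \emph{dies} at $t{+}1$ if the longest palindrome with this center ends at $t$.

\subsection{Storing light palindromes}

The \emph{core} of a light palindrome $v$ is its central substring of length $2\tau$ or $2\tau{+}1$, or $v$ itself if $|v|<2\tau$. The name of $v$ consists of its core and its length. Given an occurrence of $v$, we read its name from $S$ in $O(1)$ time.

By Lemma~\ref{lem:per}, $v$ is a periodic extension of its core. So the name determines $v$, and tables give $\per(v)$ and any $O(\tau)$ consecutive letters of $v$. This yields the names of $\parent[v]$ and $\link[v]$ in $O(1)$ time. We can also test whether $cvc$ is light and, if so, compute its name. For $|v|<2\tau$ we use a table. For $|v|\ge2\tau$, by Lemma~\ref{lem:per} and symmetry,
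\begin{equation}\label{eq:ext}
cvc\text{ is light}\iff vc\text{ has period }\per(v)\iff cv\text{ has period }\per(v).
\end{equation}
Let $L(t)$ be the longest light suffix-palindrome of $S[1..t]$.

\begin{lemma}\label{lem:light}
In $O(k+n/\tau)$ total deterministic time and $O(n/\tau)$ space, one can process $k$ calls to $\add$, maintaining the number of distinct light subpalindromes and reporting all births in the order of their last positions. In $O(1)$ time, one can find $L(t)$ for any processed $t$, and test whether a light palindrome with a given name has occurred.
\end{lemma}

\begin{proof}
Let $S[\rho(t)..t]$ be the longest light suffix of $S[1..t]$. We store $\rho(t)$ for the multiples of $\tau$. If this suffix is shorter than $3\tau$, a table finds it from the last $3\tau$ letters. Otherwise Lemma~\ref{lem:per} gives $\rho(t)=\rho(t_0)$, where $t_0$ is the largest multiple of $\tau$ smaller than $t$. So any $\rho(t)$ is computed in $O(1)$ time.

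Now $L(t)$ is the longest suffix-palindrome of $Z=S[\rho(t)..t]$. If $|Z|\ge3\tau$ and $Z$ has axes, then the center of $L(t)$ is the first axis not to the left of the center of $Z$. A table finds the period and the axes from any $2\tau$ consecutive letters of $Z$. In the remaining cases $|L(t)|<3\tau$, and a table finds $L(t)$.

For each core $y$, we keep the maximal length $\mx[y]$ of a light subpalindrome with this core, initially $|y|-2$. The light subpalindromes with core $y$ have lengths $|y|,|y|{+}2,\ldots,\mx[y]$, one of each length. This gives the required test. To \emph{register} a palindrome, we raise $\mx$ if necessary and add half of the increase to the counter.

Split the input at the ends of the calls and at the multiples of $\tau$. Consider one of the resulting $O(k+n/\tau)$ intervals $(t,t']$. We must account for the light palindromes and the births that end in it.

Those of length at most $4\tau$ lie in the string $W$ formed by the last $\min(5\tau,t')$ letters of $S[1..t']$. If this value of $W$ appears for the first time, we mark it in a table and register all its light subpalindromes naively. This takes $O(\sqrt n)$ time over the whole run. A table also lists the births in $W$; there are $O(1)$ of them by Lemma~\ref{lem:sparse}.

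A longer light palindrome, as well as the parent of a longer birth, contains $Y=S[t{-}2\tau{+}1..t]$. So suppose that $Y$ exists and is light, and let $p=\per(Y)$. By one packed comparison we find the largest $e\le t'$ such that $Z=S[\rho(t)..e]$ has period $p$. By Lemma~\ref{lem:per}, all the light strings in question lie in $Z$ and are centered at axes. The axes fall into two classes modulo $p$, and within a class all palindromes of length at least $2\tau$ have the same core. Thus it suffices to take, in each class, an axis closest to the center of $Z$ and register the longest substring of $Z$ centered there. Finally, by \eqref{eq:ext} the parent of a longer birth cannot be extended within $Z$ on either side, so it equals $Z$. We test this single candidate in $O(1)$ time.\qed
\end{proof}

\subsection{Storing heavy palindromes}

Let $H_1(t)$ and $H_2(t)$ be the longest and the second longest heavy suffix-palindromes of $S[1..t]$, when they exist. Heavy suffixes are longer than light ones. Hence
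\begin{equation}\label{eq:link}
\maxsuf(t)=H_1(t),\qquad \link[H_1(t)]=H_2(t),
\end{equation}
where an undefined right-hand side is replaced by $L(t)$. The name of a heavy node $v$ is the position $t$ at which its first occurrence ends. Then $v=H_1(t)$ by Lemma~\ref{lem:basic}.

As in packed tries \cite{TISA17}, we divide the tree into layers of height $\tau$. The \emph{anchor} of a heavy node $v$ is its nearest proper ancestor which is light or has radius divisible by $\tau$. The \emph{label} of $v$ is the string read along the path from the anchor to $v$; it is a suffix of $v$. Its length, between $1$ and $\tau$, is the \emph{depth} of $v$.

We divide the positions of $S$ into \emph{pieces} by cutting between $t$ and $t{+}1$ whenever
\begin{enumerate}
\item[(a)] $\tau$ divides $t$; or
\item[(b)] some center is born at $t{+}1$; or
\item[(c)] the center of $H_1(t)$ or of $H_2(t)$ dies at $t{+}1$; or
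\item[(d)] $\tau$ divides the radius of $H_1(t)$ or of $H_2(t)$.
\end{enumerate}

\begin{lemma}\label{lem:pieces}
There are $O(n/\tau)$ pieces, each of length at most $\tau$. Within a piece, each $H_i$ is either undefined or runs down a path of nodes with a common anchor. The positions of a piece that are names of nodes form a suffix of this piece.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sparse}, there are $O(n/\tau)$ cuts of types (a)--(c). Let $c=S[t{+}1]$. The heavy suffix-palindromes of $S[1..t{+}1]$ are, by decreasing length,
\begin{itemize}
\item the strings $cQc$, where $Q$ is a heavy suffix-palindrome of $S[1..t]$ preceded by $c$, and then
\item the births ending at $t{+}1$.
\end{itemize}
So between two consecutive cuts of types (a)--(c), each $H_i$ stays undefined or moves from parent to child. Hence it causes at most one cut of type (d) there. Between cuts of all four types its anchor cannot change. Finally, if $H_1(t)$ first occurs at $t$, then its child cannot occur before $t{+}1$.\qed
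\end{proof}

The nodes named in a piece form its \emph{chain}. The nonempty chains partition the heavy nodes into paths. Besides $S$ and the structure of Lemma~\ref{lem:light}, we keep the following data, of total size $O(n/\tau)$.

\begin{itemize}
\item For each piece: its endpoints, the centers of $H_1,H_2$, and the names of $H_1,H_2$ at its last processed position.
\item For each interval $(j\tau,(j{+}1)\tau]$: the number of its first piece and the bit mask of its cuts. These give the piece of any position in $O(1)$ time.
\item For each nonempty chain: its first node $f$, the parent of $f$, and the anchor. A hash table $D$ maps the pair $(\parent[f],S[f])$ to $f$.
\item A forest of the nonempty chains. A chain is a root if its first node $f$ has depth~1. Otherwise it is a child of the chain containing $\parent[f]$. Each chain stores a $\tau$-bit mask, marking the depths of the first nodes of this chain and of all its ancestors in the forest.
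\end{itemize}

The forest, with an artificial common root, grows only by new leaves. By a result of Alstrup and Holm \cite{AH00}, such a tree can be maintained in linear space so that adding a leaf and finding the ancestor on a given level take $O(1)$ worst-case time.

\begin{lemma}\label{lem:queries}
These data answer every query in $O(1)$ time. Only the query $\go$ uses hashing.
\end{lemma}

\begin{proof}
For a heavy node $v$ and $j$ not exceeding its depth, let $\up(v,j)$ be the node $j$ edges below the anchor on the path to $v$. For $j=0$ it is stored. For $j\ge1$, let $q$ be the number of depths $\le j$ marked in the mask of the chain of $v$. Then $\up(v,j)$ lies in the $q$th chain on the forest path from the root chain to the chain of $v$. If that chain starts with a node $f$ of depth $d$, then $\up(v,j)$ has the name $f+j-d$. So $\up$ takes $O(1)$ time.

By Lemma~\ref{lem:pieces}, any $H_i(t)$ is obtained by applying $\up$ to the node stored in the piece of $t$. Now \eqref{eq:link} gives $\maxsuf$ and the suffix links of heavy nodes. The length of the heavy node named $t$ is determined by $t$ and the center. Its parent is $t{-}1$, unless $t$ starts a chain, in which case the parent is stored. The lengths, parents, and links of light nodes were discussed above.

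Consider $\go[v][c]$. If $cvc$ is light, we use Lemma~\ref{lem:light}. Otherwise, if $cvc$ exists, it either follows $v$ in the same chain or starts a chain. The first case holds exactly when $v$ is heavy with some name $t$, the position $t{+}1$ is in the same piece, and $S[t{+}1]=c$. The second case is settled by a lookup in $D$.\qed
\end{proof}

\subsection{Online construction}

To descend many edges at once we use the z-fast trie of Belazzougui, Boldi, and Vigna \cite{BBV10}. We include a proof for the short strings that we need.

\begin{lemma}\label{lem:zfast}
Consider sets of strings of length at most $\tau$, where each set has an identifier of $O(1)$ words. They can be stored in $O(1)$ words per string so that the following operations take $O(\lg\tau)$ expected amortized time: insert a string, and find in a given set a string having the longest common prefix with a given string $X$, $|X|\le\tau$.
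\end{lemma}

\begin{proof}
Keep the compacted trie of each set. Each vertex stores the string it spells and one element of the set from its subtree. The \emph{pivot} of an interval of positive integers is its unique element divisible by the largest power of two. An edge covering the string lengths $(a,a']$ is entered into a hash table under two keys. These are the prefixes of its lower end whose lengths are $a{+}1$ and the pivot of $(a,a']$, each paired with the identifier of the set.

Let $x^*$ be the deepest vertex that is a prefix of $X$. We maintain a vertex $x$ that is a prefix of $X$ and a bound $h\ge|x^*|$, starting with the root and $|X|$. While $|x|<h$, we look up $X[1..g]$, where $g$ is the pivot of $(|x|,h]$. If we get an edge whose lower end is a prefix of $X$, we move $x$ there; otherwise we put $h=g-1$. This is correct: if $|x^*|\ge g$, then the edge covering $g$ on the path to $x^*$ has its interval inside $(|x|,h]$, so its pivot is $g$ and the first case occurs. The power of two in the pivot decreases in every round, so there are $O(\lg\tau)$ rounds.

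One more lookup finds the edge from $x^*$ starting with the next letter of $X$, if any. The answer is stored in its lower end, or in $x^*$ if there is no such edge. An insertion performs this search and changes $O(1)$ edges.\qed
\end{proof}

For an anchor $\alpha$, consider the chains with this anchor in all completed pieces. The labels of their last nodes form a set $\Lambda_\alpha$. We store these sets by Lemma~\ref{lem:zfast}, keeping with each label the name of its node.

\begin{proof}[of Proposition~\ref{pro:online}]
We first pass the whole argument of the call to the algorithm of Lemma~\ref{lem:light}. Then we repeat the following steps until the call is exhausted. Here $S[1..t]$ is the prefix whose heavy nodes have been built.

\smallskip\noindent
1. Find the parents $Q_1,Q_2$ of $H_1(t{+}1),H_2(t{+}1)$, if they exist. To do so, follow suffix links from $H_1(t)$ until two heavy palindromes preceded by $S[t{+}1]$ are found or no heavy ones remain. If necessary, continue with the parents of the births ending at $t{+}1$. This also shows whether there is a cut after $t$. If there is, complete the current piece, update $\Lambda_\alpha$ for its chain, and open a new piece.

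\smallskip\noindent
2. Find the last position $t'$ that belongs both to the current call and to the piece of $t{+}1$. This takes $O(1)$ time. Cuts (a) and (d) are found by arithmetic, and (b) from the list of births. For (c), compare the next at most $\tau$ letters with the reversal of the letters preceding $Q_i$.

\smallskip\noindent
3. For $i=2,1$, if $Q_i$ exists, find the last node of the path $Q_i,H_i(t{+}1),\ldots,H_i(t')$ that occurs in $S[1..t]$. If $i=1$ and the current piece already has a nonempty chain, this node is $Q_1$ by Lemma~\ref{lem:pieces}.

In all other cases, the existing heavy nodes of the path are named in completed pieces. This is clear for $i=1$. For $i=2$, Lemma~\ref{lem:basic} shows that $H_2(j)$ also ends at $j-\per(H_1(j))<j-\tau$, which is before the piece of $j$. In particular, for $i=2$ the whole path exists.

If $t'-t\le\lg\tau$, follow the edges one by one. Otherwise take the anchor $\alpha$ of $H_i(t')$. It is $Q_i$ if $Q_i$ is light or has radius divisible by $\tau$, and the anchor of $Q_i$ if not. Read the label of $H_i(t')$ from $S$ and search for it in $\Lambda_\alpha$. If the search returns the label of a node $v$, with a common prefix of length $j$, then the required node is $\up(v,j)$. If $\Lambda_\alpha$ is empty, it is $\alpha$.

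\smallskip\noindent
4. The remaining nodes $H_1(j)$ of the path are new. They are distinct, so by Lemma~\ref{lem:basic} each of them has the name $j$. Count them and add their positions, as one interval, to the current chain. If this makes the chain nonempty, record its first node, parent, and anchor, and update $D$ and the forest. The mask of the chain is obtained by setting one bit in the mask of its parent chain, or in the empty mask. Finally, store the names of $H_i(t')$ and put $t=t'$. This step takes $O(1)$ operations.

\smallskip
There are at most $k+O(n/\tau)$ iterations. Each heavy node visited in step~1, other than $Q_1$ and $Q_2$, corresponds to a center that dies at $t{+}1$. So these visits take $O(n/\tau)$ time in total. Completing the pieces takes $O((n/\tau)\lg\tau)$ time. The rest of an iteration costs $O(\min(t'{-}t,\lg\tau))$. Summing gives the time bound, and Lemma~\ref{lem:queries} gives the queries.\qed
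\end{proof}

\section{Offline Construction}\label{sec:offline}

The factor $\lg\tau$ comes only from the sets $\Lambda_\alpha$ and from step~3. When $S$ is given in advance, all the searches of step~3 can be answered together. The difficulty is that we must recognize equal anchors before the eertree exists. The algorithm has five steps, each taking $O(n/\tau)$ time and space. Every sort below is a radix sort of $O(n/\tau)$ keys of $O(\log n)$ bits.

\smallskip\noindent
1. \emph{Find the maximal heavy palindromes.} Lemma~\ref{lem:light} gives all heavy centers and their births. We store a center $\gamma$ in the cell $\lfloor2\gamma/\tau\rfloor$ of an array; by Lemma~\ref{lem:sparse} there are no collisions. Let $e(\gamma)$ be the end of the longest palindrome centered at $\gamma$. Let $R(\gamma)$ be the maximum of $e(\gamma_0)$ over the heavy centers $\gamma_0<\gamma$, or $0$ if there are none. We compute these values from left to right by Manacher's method \cite{Man75}, restricted to heavy centers.

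Suppose $\gamma$ is born no later than $R(\gamma)=e(\gamma_0)$. Then its birth lies inside a palindrome centered at $\gamma_0$, so $\gamma'=2\gamma_0-\gamma$ is an earlier heavy center. We call it the \emph{mirror} of $\gamma$. A substring centered at $\gamma$ and ending no later than $R(\gamma)$ is the reversal of the equally long substring centered at $\gamma'$. Hence
$$\min(e(\gamma),R(\gamma))=\min(e(\gamma')+\gamma-\gamma',\,R(\gamma)).$$
If this value equals $R(\gamma)$, we extend the palindrome beyond $R(\gamma)$, comparing $\tau$ letters at a time. If $\gamma$ is born after $R(\gamma)$, we extend its birth in the same way. The cost is $O(1+\max(0,e(\gamma)-R(\gamma))/\tau)$, which sums to $O(n/\tau)$.

\smallskip\noindent
2. \emph{Find the pieces.} Sort the births and deaths by position and scan them, keeping the living centers in a doubly linked list. Newborn centers go to its end, so the list stays sorted. Its first two elements are the centers of $H_1$ and $H_2$, which gives all cuts.

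An \emph{item} is a pair $(t,i)$ such that $t$ ends a piece and $H_i(t)$ exists; it represents this palindrome. From its center, its radius, and the birth of its center, we find its label and an occurrence of its anchor.

\smallskip\noindent
3. \emph{Recognize equal anchors.} A light anchor is identified by its name. Consider an occurrence of a heavy anchor $\alpha$, with center $\gamma$ and length $\ell$. Put $h(\gamma)=2(R(\gamma)-\gamma)+1$. If $\ell\le h(\gamma)$, the occurrence ends no later than $R(\gamma)$. Then $\gamma$ has a mirror, and $\alpha$ also occurs centered at the mirror. If $\ell>h(\gamma)$, the occurrence ends at some $t>R(\gamma)$, so $\alpha=H_1(t)$. In this case $t$ ends a piece by rule~(d), and the item $(t,1)$ represents $\alpha$.

Thus, in the forest of mirror pointers, we need the nearest ancestor of $\gamma$ (possibly $\gamma$ itself) with $h<\ell$. We process all these requests by decreasing $\ell$, uniting a center with its mirror as soon as $h(\gamma)\ge\ell$. The answer is the top element of the set containing $\gamma$. The unions follow the edges of a forest known in advance, and for this case the algorithm of Gabow and Tarjan \cite{GT85} takes time linear in the number of nodes and operations.

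Now we give identifiers to the items $(t,1)$ whose radius is divisible by $\tau$, in order of increasing radius. Two such items represent the same palindrome if and only if their anchors and labels coincide. The anchors have smaller radii, so they already have identifiers. It remains to group equal keys of $O(\log n)$ bits for each radius. We cut the keys into $O(1)$ digits smaller than $\sqrt n$ and refine the groups digit by digit. One array of $O(\sqrt n)$ buckets is reused throughout and only nonempty buckets are visited, so the time is linear in the number of keys.

\smallskip\noindent
4. \emph{Answer the searches and build the chains.} Call an item \emph{earlier} than another if it has a smaller $t$, or the same $t$ and a larger $i$. Sort the items by anchor and then lexicographically by label. For each item, we want an earlier item with the same anchor and the longest common prefix of labels. If one exists, it can be chosen as the nearest earlier item to the left or to the right in the sorted list. Two scans with a stack find these neighbors, as in the computation of longest previous factors \cite{CI08}.

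Now run the algorithm of Proposition~\ref{pro:online} on the single call $\add(S)$. Each iteration covers a whole piece. In its step~3, always use the precomputed item in place of the result of a search in $\Lambda_\alpha$. This gives the same node. Indeed, the earlier items include the last nodes of all earlier chains, and every earlier item, including $(t,2)$ for $(t,1)$, is an existing node with a known name. The sets $\Lambda_\alpha$ are not built, $\go$ is never called, and the entries of $D$ are simply collected in a list.

\smallskip\noindent
5. \emph{Store the edges.} Number the light nodes consecutively, using prefix sums over the table $\mx$. Together with the shifted names of heavy nodes, this gives all nodes distinct numbers of magnitude $O(n)$. Sort the entries of $D$ by the number of the parent and then by letter. Mark these parents in a bit vector, storing the number of marks before every $\tau$th bit. Now the at most $\sigma$ entries of any parent are located in $O(1)$ time, and we search among them by bisection.

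\smallskip
This completes the proof of the following statement.

\begin{proposition}\label{pro:offline}
The eertree of a packed length $n$ string, together with the number of its nodes, can be computed deterministically in $O(n/b)$ time and space. The query $\go$ takes $O(\log\sigma)$ time and the other queries take $O(1)$ time. If $D$ is stored in a hash table instead, at the cost of $O(n/b)$ expected time, then $\go$ also takes $O(1)$ time.
\end{proposition}

\begin{remark}\label{rem:easy}
Both bounds are optimal. The eertree of $\lvec{x}x$ determines $x$, so $\Omega(n\log\sigma)$ bits, or $\Omega(n/b)$ words, are necessary. A single query tells whether the letter $1$ occurs in $S$, and deciding this requires reading $\Omega(n/b)$ words.
\end{remark}

\section{Lower Bounds for Online Construction}\label{sec:lower}

We use the cell-probe model with cells and addresses of $w=\Theta(\log n)$ bits, so the bounds apply to the word RAM. The cost of a call is the number of cells it reads or writes, and at least one. The algorithm may depend on $n$ and $\sigma$ and may start with arbitrary precomputed tables. It may toss coins, but its answers must be correct. Everything it remembers between calls is kept in the cells. We require only the values returned by $\add$.

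\subsection{Palindromes and longest common prefixes}

A \emph{key} is a string $x=x_1\cdots x_\lambda$ of a fixed length $\lambda$. Put $z=001011$ and
$$F(x)=z\,x_1\,z\,x_2\cdots z\,x_\lambda\,z,\qquad G(x)=1\,\lvec{F(x)}\,F(x)\,0.$$
Thus $|G(x)|=14(\lambda{+}1)$. To \emph{feed} $x$ means to append $G(x)$. We always begin by feeding the $\sigma$ \emph{dummy} keys $c^\lambda$, one for each letter $c$.

\begin{lemma}\label{lem:gadget}
After the dummy keys, feeding a key $x$ creates exactly $7(\lambda-j)$ new palindromes, where $j$ is the length of the longest common prefix of $x$ with a previously fed key.
\end{lemma}

\begin{proof}
Call the copies of $z$ and $\lvec z$ displayed in the definition of $G$ \emph{markers}. Two consecutive markers span one of the strings
\begin{equation}\label{eq:ctx}
z\,c\,z,\qquad \lvec z\,c\,\lvec z,\qquad \lvec z\,z,\qquad z\,01\,\lvec z .
\end{equation}
Direct inspection shows that in these strings $z$ and $\lvec z$ occur only at the two ends. So the markers are their only occurrences in the text.

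A palindrome containing no marker is a substring of a string in \eqref{eq:ctx}. It is not new, because the dummy keys have produced all these strings. If a palindrome contains markers, its reflection reverses their order and exchanges $z$ with $\lvec z$. So their number is even, and the two middle ones are of different types and span a palindrome. The only such string in \eqref{eq:ctx} is $\lvec zz$. Hence the palindrome is centered in the middle of some $G(y)$. Since $G(y)$ begins with 1 and ends with 0, the palindrome is a central substring of $\lvec{F(y)}F(y)$.

Thus the new palindromes correspond to the prefixes of $F(x)$ that are not prefixes of $F(y)$ for any earlier key $y$. These have lengths from $7j{+}7$ to $7\lambda{+}6$.\qed
\end{proof}

\subsection{Total time}

We reduce from static predecessor search: store a set $Y$ so as to find $\max\{y\in Y\mid y\le x\}$ for a given $x$. The next lemma is the polynomial-universe case of the trade-off of P\u{a}tra\c{s}cu and Thorup \cite{PT06}, which they extended to randomized queries in \cite{PT07}.

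\begin{lemma}[\cite{PT06,PT07}]\label{lem:PT}
Let $\ell=2\lceil\log m\rceil\le w=O(\log m)$. Suppose that sets of $m$ integers of $\ell$ bits are stored in $s$ cells, and put $a=\lg(s/m)+\lg w$. Then a randomized predecessor query with a sufficiently small constant error probability requires $\Omega(\lg\frac{\log m}{a})$ probes.
\end{lemma}

\begin{proposition}\label{pro:total}
Any algorithm for $\lfloor n/b\rfloor$ calls to $\add$, with $b$ letters each, has expected total cost $\Omega((n/b)\lg b)$ on some input.
\end{proposition}

\begin{proof}
Suppose the expected cost is at most $T=\theta n/b$ on every input. We may assume that $b$ exceeds a large constant and that $1\le\theta\le\log n$. Put $\lambda=8b-1$, so that feeding a key takes exactly 112 calls. Let $m=\lfloor n/(336b)\rfloor$ and $\ell=2\lceil\log m\rceil$. Then $3m$ keys can be fed, $\sigma\le m$, and $2^\ell\le\sigma^\lambda$. We view $\ell$-bit integers as keys written in base $\sigma$. Enlarging the cells by a constant factor, we have $w\ge\ell$.

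Fix a set $Y$ of $m$ such integers. Feed the dummy keys, then $Y$, and then fewer than $m$ further integers. If this has cost at most $100T$, we call the resulting memory, together with the set $K$ of the keys fed, a \emph{snapshot}.

We represent a snapshot by two static hash tables \cite{FKS84}. As in \cite{PT06}, the first holds the modified cells. The second holds the predecessor in $Y$ of each key of $K$. It also has an entry for each string $\pi c$, $|\pi c|\le\lambda$, such that $\pi$ is a prefix of a key of $K$ but $\pi c$ is not. All keys beginning with $\pi c$ have the same predecessor in $Y$, since $Y\subseteq K$, and the entry stores it. The two tables occupy $O(T+m\lambda\sigma)=O(m\sigma\log n)$ cells.

To answer a predecessor query $x$ from a snapshot, simulate feeding $x$, keeping the writes in private memory. If the cost exceeds $100T/m=O(\theta)$, report failure. Otherwise Lemma~\ref{lem:gadget} gives $j$, and we look up the prefix of $x$ of length $\min(j{+}1,\lambda)$ in the second table. This takes $O(\theta)$ probes.

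Let $\mu$ be any distribution of queries. After $Y$, feed $m$ independent samples from $\mu$, and choose $i\in\{1,\ldots,m\}$ uniformly. By Markov's inequality, the state before the $i$th sample is a snapshot with probability at least $0.99$. Likewise, the $i$th sample costs more than $100T/m$ with probability at most $0.01$. This sample is independent of the preceding state. So some snapshot fails with probability at most $1/99$ on a query drawn from $\mu$.

There are finitely many snapshots and queries. By the minimax theorem, some distribution on snapshots has failure probability at most $1/99$ for \emph{every} query. Following Newman \cite{New91}, draw $O(\ell)$ snapshots from it independently. By Hoeffding's inequality and the union bound over the $2^\ell$ queries, for some outcome a uniformly chosen one of these snapshots fails with probability at most $1/10$ for every query. We store all of them. Since failures are detected, $O(1)$ repetitions reduce the failure probability below any given constant.

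We have obtained a static predecessor structure with $O(m\sigma\log^2n)$ cells and $O(\theta)$ probes. In Lemma~\ref{lem:PT} we have $a=O(\log\sigma+\log\log n)$, so
$$\frac{\log m}{a}=\Omega\Big(\min\Big(b,\frac{\log n}{\log\log n}\Big)\Big)=\Omega(\sqrt b).$$
Therefore $\theta=\Omega(\lg b)$.\qed
\end{proof}

\subsection{Time for one call}

By Propositions~\ref{pro:online} and~\ref{pro:total}, the optimal amortized cost of a word is $\Theta(\lg b)$. A single word can be much more expensive, because it can contain many unrelated short palindromes. We prove this by cell sampling \cite{Sie04,PTW10,Lar12}.

\begin{proposition}\label{pro:one}
Suppose that on all inputs of length at most $n$, every call to $\add$ with at most $b$ letters has expected cost at most $\theta$. Then
$$\theta=\Omega\Big(\frac{\log n}{\log\sigma+\log\log n}\Big).$$
\end{proposition}

\begin{proof}
Let $u=\lceil\log n\rceil$, $M=u^6$, $\lambda=\lceil\log_\sigma M\rceil+2$, and $q=\lfloor b/(14(\lambda{+}1))\rfloor$. Since $\theta\ge1$, it suffices to show that $\theta=\Omega(q)$. We may assume that $q$ exceeds a large constant and that $\theta\le q\le u$. Then $n$ is large, $\sigma\le\sqrt n$, and all strings used below are shorter than $n$.

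For $0\le i<M$, let $\langle i\rangle$ be the representation of $i$ by $\lambda{-}2$ digits in base $\sigma$. Feed the dummy keys and all keys $0\langle i\rangle0$, one per call. Given a vector $\beta\in\{0,1\}^M$, make $M$ \emph{updates}, feeding the keys $0\langle i\rangle\beta_i$. A \emph{test} is a set $I$ of $q$ indices. It is performed by one call, which feeds the keys $0\langle i\rangle1$ for all $i\in I$. By Lemma~\ref{lem:gadget}, this call returns $7\,|\{i\in I\mid\beta_i=0\}|$. So it reveals $\sum_{i\in I}\beta_i$ modulo 2.

Consider the average cost of an update plus the average cost of a test, where each test is applied directly after the updates. Its expectation is at most $2\theta$. Hence we can fix the coins so that it is at most $4\theta$ for at least half of the vectors $\beta$; call them \emph{good}. The memory before the updates is now fixed.

For a good $\beta$, store the cells changed by the updates in a static hash table of $s$ cells, where $u^2\le s=O(M\theta)=O(u^7)$. At least half of the tests cost at most $8\theta$, so they can be answered with at most $\theta'=O(\theta)$ probes to this table. A set of cells of the table \emph{resolves} a test if the test probes no other cells of the table. A random set of $u^2$ cells resolves each of these cheap tests with probability at least
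$$\Big(\frac{u^2-\theta'}{s}\Big)^{\theta'}\ge u^{-6\theta'}.$$
For each good $\beta$, choose a set of $u^2$ cells resolving at least $\frac12u^{-6\theta'}\binom Mq$ tests.

The addresses and contents of these cells take $O(u^3)$ bits. From them we can find all resolved tests and their answers, by simulating every test and aborting when it leaves the set. If the characteristic vectors of the resolved tests have rank at least $u^4$ over $\mathbb F_2$, then $M-u^4$ further bits determine $\beta$. At most $2^{M-u^4+O(u^3)}<2^{M-1}$ vectors can be described in this way. So for some good $\beta$ the rank is less than $u^4$.

A subspace of dimension at most $u^4$ projects injectively onto some $u^4$ coordinates. Projection does not increase weight, so the subspace contains at most $\sum_{j\le q}\binom{u^4}{j}\le(3u^4/q)^q$ vectors of weight $q$. Since $\binom Mq\ge(u^6/q)^q$, we get
$$\tfrac12u^{-6\theta'}\le(3/u^2)^q\le u^{-q}.$$
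Thus $\theta'\ge(q-1)/6$, as required.\qed
\end{proof}

\paragraph*{Comparing the bounds.}
For a constant alphabet and input arriving in machine words, the picture is as follows.

\begin{center}
\begin{tabular}{l|c|c|c}
Resource & Eertree \cite{RS} & Packed eertree & Lower bound\\
\hline
Space in words & $O(n)$ & $O(n/\log n)$ & matching\\
Offline time & $O(n)$ & $O(n/\log n)$ & matching\\
Online time & $O(n)$ & $O(n\log\log n/\log n)$ expected & matching\\
\hline
\end{tabular}
\end{center}

For a constant alphabet, the direct links of \cite{RS} process each letter in $O(1)$ time, and hence each word in $O(\log n)$ time. So Proposition~\ref{pro:one} is tight up to a factor of $O(\log\log n)$. We have not closed this gap.

\begin{question}
For a constant alphabet, can every machine word be appended in $O(\log n/\log\log n)$ worst-case time?
\end{question}

\section{Conclusion}

The eertree can be stored in space proportional to that of the packed string, with constant-time navigation. With $b=\lfloor\log_\sigma n\rfloor$, its construction takes $\Theta(n/b)$ time offline and $\Theta((n/b)\lg b)$ expected time online. The same bounds hold for counting distinct palindromes online, and the offline upper bound covers counting as well. For constant alphabets, the worst-case cost of appending a word is exponentially larger than the amortized cost.

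Two problems remain open: the exact worst-case cost of one call, and whether the online bound can be achieved deterministically in the same space.

\end{document}
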